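\documentclass[11pt]{llncs}
\usepackage{a4wide}
\usepackage{amsmath}

\newcommand{\TBR}{{\rm TBR}}
\newcommand{\cat}[1]{\langle #1\rangle}
\newtheorem{observation}{Observation}

\title{A short proof of the $9k-8$ kernel for the Tree Bisection and Reconnection (TBR) distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Kelk, Linz and Meuwese used ten reduction rules to obtain a kernel with $9k-8$ taxa for computing the TBR distance $k$ between two unrooted binary phylogenetic trees. We give a short proof of their result. We reduce pairs of forests instead of pairs of trees, and join the components only at the end. Each deleted edge lowers the size bound by nine taxa and can be replaced at a cost of two. Five rules then suffice, three of them classical. The same count shows that trees which are irreducible under the original ten rules have at most $9k-8$ taxa. The only result used without proof is the equivalence between the TBR distance and maximum agreement forests.
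\end{abstract}

\section{Introduction}

Phylogenetic trees describe how a set $X$ of species, or \emph{taxa}, arose from common ancestors. Different genes and different inference methods often give different trees, so one needs to measure how far apart two trees are. The Tree Bisection and Reconnection (TBR) distance does this by counting how often an edge must be removed, and the two pieces rejoined, to turn one tree into the other. Computing it is NP-hard \cite{AS,HJWZ}. This has prompted a search for small \emph{kernels}: equivalent instances, computable in polynomial time, whose number of taxa is bounded in terms of the distance $k$.

Allen and Steel \cite{AS} obtained a kernel with $28k$ taxa from the subtree and chain reductions. Kelk and Linz \cite{KL19} sharpened the analysis to $15k-9$ by placing the taxa on the edges, or \emph{sides}, of a cubic multigraph called a generator. With five more rules they reached $11k-9$ \cite{KL20}. Kelk, Linz and Meuwese \cite{KLM} added another three and reached $9k-8$. A simpler proof of the $15k-9$ bound has since appeared \cite{KMI}, but we know of none for $9k-8$.

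The work in \cite{KLM} lies mainly in two places. First, an edge that is known to be dispensable is never deleted, as the instance would cease to be a pair of trees. It is moved into a lengthened common chain, and justifying this takes a long case analysis of `interrupted' chains. Second, sides with four taxa and well-populated neighbours are shown to be reducible. This takes five theorems, which rely on the chain preservation theorem of \cite{KL20}, and two recognition algorithms that list seventeen configurations.

Here we delete dispensable edges and work with two forests. Rejoining the components at the end costs much less than the deletions save, so interrupted chains never arise. Forests also help in the second place. If an edge is \emph{not} dispensable, then cutting an optimal solution at that edge gives an optimal solution for the new forests, and it is enough to show that this solution can be improved. One exchange argument (Lemma~\ref{l:certified}) does so in all cases. Finally, an inequality at each vertex of the generator replaces the integer program of \cite{KLM}.

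Several ideas are borrowed. Generators, sides and the notation for them come from \cite{KL19,KL20}, and the passage from an agreement forest to a network comes from \cite{IKSSB}. Cutting trees into forests is standard in branching algorithms \cite{CFS,MCKM,WBZ}. From \cite{KLM} we take the insight that a side with four taxa is either reducible or has sparse neighbours, and the idea of undoing a reduction to make room for a harmless edge.

\section{Preliminaries}

\subsection{Notation and terminology}

\noindent{\bf Trees and forests.} A \emph{phylogenetic tree} on a non-empty finite set $X$ is a tree whose vertices of degree at most one are the elements of $X$, and whose other vertices have degree three. A \emph{forest} $H$ on $X$ is a disjoint union of phylogenetic trees whose taxa partition $X$. For a set $Y$ of taxa in one component, $H[Y]$ is the smallest subtree containing $Y$, and $H|Y$ is $H[Y]$ with its degree-2 vertices suppressed. We say that $Y$ \emph{uses} the vertices and edges of $H[Y]$. The forest $H-e$ arises by deleting the edge $e$ and suppressing degree-2 vertices. The forest $H\setminus Y$ arises by restricting each component to its taxa outside $Y$.

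\medskip\noindent{\bf Cherries and chains.} A \emph{cherry} is a pair of taxa joined by a path with at most two edges. For $n\ge2$, we write
\[\cat{P,x_1,\dots,x_n,Q}\]
for the tree obtained from a path $v_1,\dots,v_n$ by attaching the taxon $x_i$ to $v_i$ for each $i$, a rooted subtree $P$ to $v_1$, and a rooted subtree $Q$ to $v_n$. We allow the \emph{ends} $P$ and $Q$ to be empty, in which case $v_1$ or $v_n$ is suppressed. We also write $P$ and $Q$ for their sets of taxa. If a component of $H$ has this form, then $(x_1,\dots,x_n)$ is an \emph{$n$-chain} of $H$. It is \emph{pendant} if an end is empty. A cherry or chain of two forests is \emph{common} to them.

\medskip\noindent{\bf Agreement forests.} An \emph{agreement forest} for two forests $H,H'$ on $X$ is a partition $F$ of $X$ into \emph{blocks} such that
\begin{enumerate}
\item each block $B$ lies in one component of $H$ and in one of $H'$, and $H|B=H'|B$;
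\item no two blocks use the same vertex of $H$ or of $H'$.
\end{enumerate}
The least possible number of blocks is denoted by $m(H,H')$. An agreement forest attaining it is a \emph{maximum agreement forest} (MAF).

Deleting taxa from an agreement forest gives one for the restricted forests. An agreement forest for $H-e,H'$ is also one for $H,H'$. Conversely, an agreement forest $F$ for $H,H'$ can be \emph{cut at $e$}: if a block $B$ uses $e$, replace it by its two parts on either side of $e$. These parts are separated by an edge of $H|B=H'|B$, so the result is an agreement forest for $H-e,H'$. We call $e$ \emph{safe} if $m(H-e,H')=m(H,H')$. As cutting adds at most one block, we have the following.

\begin{observation}\label{o:unsafe}
If $e$ is not safe and $F$ is a MAF for $H,H'$, then a block of $F$ uses $e$, and cutting $F$ at $e$ gives a MAF for $H-e,H'$.
\end{observation}

\noindent{\bf TBR distance.} A TBR operation replaces a phylogenetic tree $T$ by a phylogenetic tree $T'$ such that $T-e=T'-e'$ for some edges $e,e'$. The distance $d_\TBR(T,T')$ is the least number of operations leading from $T$ to $T'$.

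\begin{theorem}[{\cite[Theorem 2.13]{AS}}]\label{t:AS}
Any two phylogenetic trees $T,T'$ on $X$ satisfy $d_\TBR(T,T')=m(T,T')-1$.
\end{theorem}

All definitions and rules below may also be used with the two trees, or forests, interchanged.

\subsection{The ten known reductions}\label{s:ten}

This subsection is needed only for Theorem~\ref{t:ten}; our kernel does not use these rules. That theorem concerns irreducible trees $T,T'$, so we record only when each rule applies. Different letters denote different taxa. Reductions 1--7 \cite{AS,KL20} apply when there is, respectively,
\begin{enumerate}
\item a common cherry;
\item a common 4-chain;
\item a common chain $(a,b,c)$, with cherry $\{a,b\}$ in $T$ and cherry $\{b,c\}$ in $T'$;
\item a common chain $(a,b,c)$, with cherry $\{b,c\}$ in $T$ and a cherry $\{c,x\}$ in $T'$;
\item a pair of common chains $(a,b)$, $(c,d)$, with cherries $\{b,x\},\{c,d\}$ in $T$ and $\{a,b\},\{d,x\}$ in $T'$;
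\item a pair of common chains $(a,b,c)$, $(x,y,z)$, with cherries $\{b,c\},\{x,y\}$ in $T$ and chain $(a,b,c,x,y,z)$ in $T'$;
\item a pair of common chains $(a,b,c)$, $(x,y)$, with cherries $\{b,c\},\{x,y\}$ in $T$ and chain $(a,b,c,x,y)$ in $T'$.
\end{enumerate}
The rules of \cite{KLM} involve three types of quadruple $(a,b,c,d)$.
\begin{itemize}
\item \emph{Type $1|3$.} It is a chain of $T$ but not of $T'$, the chain $(b,c,d)$ is common and is not pendant in $T$, and $\{b,c\}$ is a cherry of $T'$.
\item \emph{Type $2|2$.} It is a non-pendant chain of $T$, and $\{a,b\},\{c,d\}$ are cherries of $T'$. It is \emph{eligible} if some MAF has $a,b$ in one block and $c,d$ in another. \emph{Operation P} then detaches $b$ in $T'$ and reattaches it to the edge at $c$.
\item \emph{Type $2|1|1$.} We have $T=\cat{P,a,b,c,\emptyset}$, and $\{a,b\},\{c,d\}$ are cherries of $T'$. It is \emph{eligible} if $\{c\}$ is a block of some MAF.
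\end{itemize}
When no earlier rule applies, Reductions 8--10 apply if there is, respectively,
\begin{enumerate}\setcounter{enumi}{7}
\item a quadruple $(a,b,c,d)$ of type $1|3$ and a common 3-chain disjoint from $\{b,c,d\}$;
\item an eligible quadruple of type $2|2$ and a disjoint quadruple that either has type $1|3$, or has type $2|2$ and is eligible both before and after Operation P is applied to the first;
\item an eligible quadruple of type $2|1|1$.
\end{enumerate}

\section{Two technical results about cherries and chains}

For trees, the next two lemmas underlie the subtree and chain reductions of \cite{AS}; see also \cite{KL20}. We prove them for forests $H,H'$ on $X$.

\begin{lemma}\label{l:cherry}
Let $F$ be an agreement forest for $H,H'$.
\begin{itemize}
\item[(a)] If $\{a,b\}$ is a common cherry, then merging the blocks of $F$ that meet $\{a,b\}$ gives an agreement forest. Hence every MAF has $a$ and $b$ in one block. Moreover, deleting $b$ from both forests does not change $m$.
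\item[(b)] If $H$ and $H'$ have components $\cat{P,a,b,c,\emptyset}$ and $\cat{P',a,b,c,\emptyset}$, then merging the blocks of $F$ that meet $\{a,b,c\}$ gives an agreement forest.
\end{itemize}
\end{lemma}
\begin{proof}
(a) An agreement forest for $H\setminus\{b\},H'\setminus\{b\}$ becomes one for $H,H'$ when $b$ is added to the block of $a$. So $m$ does not change. If $F$ separates $a$ from $b$, then one of them, say $b$, is a singleton block, since otherwise both blocks use their common neighbour. Delete $b$ and add it to the block of $a$.

(b) Using (a), merge the blocks of $b$ and $c$ and delete $c$. Now $\{a,b\}$ is a common cherry. Merge the blocks of $a$ and $b$, and put $c$ back. \qed
\end{proof}

\begin{lemma}\label{l:chain}
If $(a,b,c)$ is a common chain that is pendant in neither $H$ nor $H'$, then some MAF has $a,b,c$ in one block.
\end{lemma}
\begin{proof}
Let the components be $\cat{P,a,b,c,Q}$ and $\cat{P',a,b,c,Q'}$, and let $F$ be a MAF in which $j\ge2$ blocks meet $\{a,b,c\}$. Cut $F$ at the two edges attaching $Q$ and $Q'$, and apply Lemma~\ref{l:cherry}(b), which saves at least $j-1$ blocks. This gives the required MAF if $j=3$ or if one of the two edges is unused. The same holds for $P$ and $P'$.

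So let $j=2$ and let all four attaching edges be used. Let $B$ be the block containing two of $a,b,c$, and let $B'$ contain the third. Any other block using an attaching edge would run along the whole chain and meet $B$. Thus only $B$ and $B'$ use these edges.

If $B'$ is a singleton, then $B$ meets each of $P,Q,P',Q'$. As $H|B=H'|B$, it induces the same rooted subtree in $P$ as in $P'$, and the same in $Q$ as in $Q'$. If $B'$ is not a singleton, then $b\notin B'$, and we may assume that $a,b\in B$ and $c\in B'$. Then $B\setminus\{a,b\}$ lies in $P\cap P'$ and induces the same rooted subtree in both, and likewise for $B'\setminus\{c\}$ in $Q\cap Q'$. In either case $H|(B\cup B')=H'|(B\cup B')$, and $B\cup B'$ uses only vertices used by $B$ or $B'$. So these two blocks can be merged, a contradiction. \qed
\end{proof}

\section{Main results and an overview of the argument}

We prove the result of \cite{KLM} in both of its forms: as the existence of a kernel, and as a bound for the ten rules.

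\begin{theorem}\label{t:kernel}
Given two phylogenetic trees $T,T'$ on the same taxa, one can compute in polynomial time an integer $j\geq 0$ and phylogenetic trees $T_r,T'_r$ on a set $X_r$ such that
\[d_\TBR(T,T')=d_\TBR(T_r,T'_r)+j\quad\text{and}\quad |X_r|\le\max\{4,\ 9\,d_\TBR(T_r,T'_r)-8\}.\]
\end{theorem}

\begin{theorem}\label{t:ten}
Suppose that none of Reductions 1--10 applies to the phylogenetic trees $T,T'$ on $X$, and that $k=d_\TBR(T,T')\ge2$. Then $|X|\le 9k-8$.
\end{theorem}

Eligibility is defined through an unknown MAF, so an algorithm has to use a sufficient condition for it. We prove Theorem~\ref{t:ten} in the stronger form in which Reductions 9 and 10 act only on quadruples that pass the polynomial-time test of Section~\ref{s:certified}.

The plan is as follows. Gluing two trees along a MAF gives a generator with $2(k-1)$ vertices. After the reductions of Section~\ref{s:rules}, the three sides at any vertex carry at most nine taxa together (Sections~\ref{s:sides} and~\ref{s:count}). Each side has two ends, so there are at most $9(k-1)$ taxa. For forests, each extra component removes two vertices from the generator, and so nine taxa from the bound. This pays for four taxa lost in the analysis and two spent on rejoining the component.

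\section{Five reduction rules for forests}\label{s:rules}

\subsection{Reductions A, B and C: deleting a taxon}

\noindent{\bf Reduction A.} If $|X|\ge2$ and a taxon is an isolated vertex of $H$, delete it from both forests.

\smallskip\noindent{\bf Reduction B.} If $\{a,b\}$ is a common cherry, delete $b$ from both forests.

\smallskip\noindent{\bf Reduction C.} If $(a,b,c,d)$ is a common chain that is pendant in neither forest, delete $b$ from both forests.

\begin{lemma}\label{l:ABC}
Reduction A lowers $m$ by exactly one. Reductions B and C preserve $m$.
\end{lemma}
\begin{proof}
An isolated taxon is a singleton block of every agreement forest, which settles A. Lemma~\ref{l:cherry}(a) settles B. Reduction C cannot increase $m$. After it, Lemma~\ref{l:chain} gives a MAF with a block containing $a,c,d$. This block induces the same tree $\cat{P,a,c,d,Q}$ in both forests, so $b$ can be added to it. \qed
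\end{proof}

\subsection{Reduction D: deleting an edge at the end of a 3-chain}

\noindent{\bf Reduction D.} If $H$ has a component $\cat{P,a,b,c,Q}$ with $Q\neq\emptyset$, and $H'$ has a component $\cat{P',a,b,c,\emptyset}$, delete the edge $e$ of $H$ that attaches $Q$.

\smallskip\noindent For trees, the fact that some MAF avoids $e$ is already exploited in \cite{KL20,KLM}.

\begin{lemma}\label{l:D}
The edge $e$ in Reduction D is safe.
\end{lemma}
\begin{proof}
Suppose not, and let $F$ be a MAF. By Observation~\ref{o:unsafe} and Lemma~\ref{l:cherry}(b), the taxa $a,b,c$ lie in one block after $F$ is cut at $e$. So they lie in one block $B$ of $F$. This block uses an endpoint of $e$, so it is the block using $e$, and it meets $Q$. Then $\{b,c\}$ is a cherry of $H'|B$ but not of $H|B$, a contradiction. \qed
\end{proof}

Running Reductions B and D backwards takes us from forests to trees.

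\begin{lemma}\label{l:join}
If $H$ and $H'$ have $t+2$ components in total, then one can construct in polynomial time two phylogenetic trees $T_r,T'_r$ on $|X|+2t$ taxa with $m(T_r,T'_r)=m(H,H')$.
\end{lemma}
\begin{proof}
Suppose that $H$, say, is disconnected, and pick a taxon $a$. In both forests, add a new taxon $b$ to form a cherry with $a$, and then a new taxon $c$ to form a cherry with $b$. By Lemma~\ref{l:cherry}(a) this preserves $m$. The components containing $a$ now have the forms $\cat{P,a,b,c,\emptyset}$ and $\cat{P',a,b,c,\emptyset}$. Let $Q$ be another component of $H$, rooted on any edge or at its only vertex, and attach it to form $\cat{P,a,b,c,Q}$. By Lemma~\ref{l:D} this also preserves $m$. After $t$ such steps both forests are trees. \qed
\end{proof}

\subsection{Reduction E: deleting an edge between two cherries}\label{s:certified}

Let $\{a,b\}$ and $\{c,d\}$ be disjoint cherries of $H'$, and suppose that $H$ has a component
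\[\text{(i)}\quad\cat{P,a,b,c,d,Q}\qquad\text{or}\qquad\text{(ii)}\quad\cat{P,a,b,c,\emptyset}.\]
Let $e$ be the edge that separates $P\cup\{a,b\}$ from the rest of this component, and put $K=(H-e)\setminus\{b,c\}$. We call $(a,b,c,d)$ \emph{certified} if
\begin{itemize}
\item $a$ and $d$ lie in different components of $H'$, or
\item $K$ has a cherry or 3-chain $Y$ such that, in $H'$, the neighbour of every taxon of $Y$ lies on the path from $a$ to $d$.
\end{itemize}
Note that $Y$ may contain $a$ or $d$. The condition can be tested in polynomial time.

\medskip\noindent{\bf Reduction E.} If $(a,b,c,d)$ is certified, delete $e$ from $H$.

\begin{lemma}\label{l:certified}
The edge $e$ in Reduction E is safe.
\end{lemma}
\begin{proof}
Suppose not. Let $F$ be a MAF, let $B$ be its block using $e$, and let $F_e$ be the MAF for $H-e,H'$ obtained by cutting $F$ at $e$.

We first determine $B$. The pair $\{a,b\}$ is a common cherry of $H-e$ and $H'$, so it lies in one block of $F_e$, and hence in one block of $F$. It uses an endpoint of $e$, so $a,b\in B$. In case (i) we get $c,d\in B$ in the same way. In case (ii) we have $c\in B$, because $e$ is the edge at $c$. If $B$ met $P$, then $\{a,b\}$ would be a cherry of $H'|B$ but not of $H|B$. Likewise $B$ avoids $Q$ in case (i). Thus $B=\{a,b,c,d\}$ in case (i), and $B=\{a,b,c\}$ in case (ii).

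Since $\{c,d\}$ is a cherry of $H'$, it follows that $H'$ has a path from $a$ to $d$ and that $B$ uses all of its inner vertices. So $Y$ exists, and every taxon of $Y\setminus B$ is a singleton block of $F$.

Now delete $b$ and $c$ from $F_e$. Each of them belongs to a common cherry of $H-e$ and $H'$ or is isolated in $H-e$. Hence the result $F^*$ is a MAF for $K$ and $K'=H'\setminus\{b,c\}$. Every taxon of $Y$ is a singleton block of $F^*$, and no other block uses a vertex of $K'[Y]$. Merge these singletons into one block $Y$; we have $K|Y=K'|Y$ because $|Y|\le3$.

If $Y$ is a cherry of $K$, then no other block uses a vertex of $K[Y]$, and we have saved one block. If $Y$ is a 3-chain of $K$, then we have saved two. At most one other block uses a vertex of $K[Y]$, as such a block runs along the whole chain; we split it into its parts in the two ends of the chain. Either way we obtain an agreement forest for $K,K'$ smaller than $F^*$, a contradiction. \qed
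\end{proof}

\begin{corollary}\label{c:eligible}
For two trees $T,T'$, a certified quadruple of type $2|2$ or $2|1|1$ is eligible.
\end{corollary}
\begin{proof}
By Lemma~\ref{l:certified}, a MAF for $T-e,T'$ is one for $T,T'$. For type $2|1|1$ it has the block $\{c\}$. For type $2|2$ it separates $b$ from $c$, and by Lemma~\ref{l:cherry}(a) it separates neither cherry. \qed
\end{proof}

\section{A win-win for sides with four taxa}\label{s:sides}

\subsection{Overlays and their sides}

An \emph{overlay} of $H$ and $H'$ is a multigraph $N=R\cup R'$, where $R$ and $R'$ are subdivisions of $H$ and $H'$, with the following properties. Every vertex outside $X$ has degree three. Every taxon $x$ is a leaf whose edge lies in both $R$ and $R'$. The neighbours $p_x$ of the taxa are distinct and lie outside $X$. An edge is \emph{red} if it lies only in $R$, and \emph{blue} if it lies only in $R'$. We put $\varepsilon(N)=|E(N)|-|V(N)|$. Overlays are used only in the analysis and are never computed.

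\begin{lemma}\label{l:overlay}
Suppose that $H$ and $H'$ have no isolated taxon, no common cherry, and $t+2$ components in total. Put $k=m(H,H')-1$. Then they have an overlay $N$ with $\varepsilon(N)=k-1-t$.
\end{lemma}
\begin{proof}
Take disjoint copies of $H$ and $H'$, and a MAF. For a block $B$ with $|B|\ge2$, the trees $H[B]$ and $H'[B]$ are subdivisions of the same tree. Subdivide them further and identify them, keeping the original degree-2 vertices of $H[B]$ distinct from those of $H'[B]$. For a block $\{x\}$, subdivide the edge at $x$ in each forest and identify the two new edges at $x$. All vertices outside $X$ now have degree three. Two taxa at distance at most two would form a common cherry, so the result is an overlay.

A forest has as many components as it has vertices minus edges, and $R\cap R'$ is a forest with $k+1$ components. By inclusion--exclusion, $|V(N)|-|E(N)|=(t+2)-(k+1)$. \qed
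\end{proof}

In the graph $N-X$, the vertices $p_x$ have degree two and all others have degree three. By the handshake lemma there are $2\varepsilon(N)$ of the latter. Given a set $Z\subseteq X$, the \emph{nodes} are these degree-3 vertices together with the vertices $p_z$ for $z\in Z$. We call $Z$ \emph{admissible} if every component of $R$ and of $R'$ contains a node. The nodes then divide $N-X$ into \emph{sides}: paths between two nodes, possibly equal, with no node in their interior. A side \emph{carries} $x$ if $p_x$ is one of its inner vertices. For two trees and $Z=\emptyset$, these are the sides of a generator in the sense of \cite{KL19}.

\begin{observation}\label{o:empty}
If $H$ and $H'$ are trees and $\varepsilon(N)\ge1$, then $Z=\emptyset$ is admissible.
\end{observation}
\begin{proof}
The graph $N-X$ is connected and has a node, so it is divided into sides. If $R$, say, contained no node, then $R-X$ would lie in the interior of one side. The other sides would lie in $R'$. But together they have $\varepsilon(N)-1\ge0$ more edges than vertices, so they contain a cycle. \qed
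\end{proof}

Fix an overlay and an admissible set. A side has at most one red edge, since two would enclose a component of $R'$ without a node. Likewise it has at most one blue edge. The coloured edges divide the taxa of the side into one, two or three \emph{runs}, of which only the first and last can be empty. We mark coloured edges by bars. For example, a side $ab|c|d$, of \emph{type} $2|1|1$, carries $a,b,c,d$ in this order, and its coloured edges are $p_bp_c$ and $p_cp_d$. A side may be read in either direction.

As all leaves of $R$ and $R'$ are taxa, chains can be read off from the colours.

\begin{observation}\label{o:read}
Two or more consecutive taxa on a side, with no blue edge between them, form a chain of $H$. An end of this chain is empty exactly when the next edge of the side in that direction is blue. The same holds for $H'$ and red edges.
\end{observation}

\subsection{Crowded sides}

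A side is \emph{crowded} if it carries exactly four taxa and has an end $v$ such that every side at $v$ carries at least two taxa.

\begin{lemma}\label{l:winwin}
Let $S$ be a side of type $2|1|2$, or a crowded side of type $2|2$ or $2|1|1$. Then its first four taxa form a certified quadruple $(a,b,c,d)$.
\end{lemma}
\begin{proof}
By symmetry, let $p_bp_c$ be red. By Observation~\ref{o:read}, the pairs $\{a,b\}$ and $\{c,d\}$ are cherries of $H'$, and $H$ has a component of form (i) or (ii). Deleting $b,c,p_b,p_c$ from $R$ leaves a subdivision of $K$ in which $p_a$ and $p_d$ have degree two.

We may assume that $R'$ has a path $\pi$ from $a$ to $d$. It avoids the red edge, so it leaves each of $p_a$ and $p_d$ along $S$ in the direction away from that edge. If $\pi$ contains $p_x$ for another taxon $x$, then $p_x$ has degree three in $R'$ and so is the neighbour of $x$ in $H'$. It is therefore enough to find a cherry or 3-chain $Y$ of $K$ with $p_x\in\pi$ for all $x\in Y$.

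If $S=ab|c|dx$, take the cherry $\{d,x\}$. Otherwise $S$ is crowded at an end $v$. If both ends of $S$ equal $v$, take the cherry $\{a,d\}$. If not, let $z\in\{a,d\}$ be the taxon of $S$ next to $v$. The path $\pi$ passes from $p_z$ through $v$ into another side. Let $x$ and $y$ be the first two taxa on that side, so that $\pi$ contains $p_z,v,p_x,p_y$. At most one of the edges $vp_x$ and $p_xp_y$ is blue. If $vp_x$ is blue, then $\{x,y\}$ is a cherry of $K$. If $p_xp_y$ is blue, then $\{z,x\}$ is a cherry of $K$. If neither is blue, then $(z,x,y)$ is a chain of $K$. \qed
\end{proof}

\section{Counting the taxa and bounding the kernel}\label{s:count}

\begin{lemma}\label{l:count}
Let $N$ be an overlay with an admissible set $Z$. If every side carries at most four taxa and $q$ sides are crowded, then $|X|\le 9\varepsilon(N)+4|Z|+q$.
\end{lemma}
\begin{proof}
Give each crowded side weight three, and every other side weight equal to its number of taxa. The total weight is $|X|-|Z|-q$. The \emph{load} of a node is the sum of the weights of the sides ending there, where a side with both ends there counts twice.

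If a side of weight four ends at $v$, then it is not crowded, so some side at $v$ has weight at most one. Hence a node of degree three has load at most $\max\{3+3+3,\,4+4+1\}=9$, and a node of degree two has load at most $\max\{3+3,\,4+1\}=6$. Summing over the nodes gives
\[2(|X|-|Z|-q)\le 9\cdot2\varepsilon(N)+6|Z|,\]
as required. \qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{t:kernel}.}
Starting from $T,T'$, apply Reductions A--E for as long as possible. Each application can be found in polynomial time and lowers the total number of vertices and edges. Let $j$ be the number of applications of Reduction A. Let $H,H'$ be the final forests, with taxon set $X$ and $t+2$ components in total, and put $k=m(H,H')-1$. Output $j$ and the trees $T_r,T'_r$ of Lemma~\ref{l:join}. By Theorem~\ref{t:AS} and Lemmas~\ref{l:ABC}--\ref{l:certified},
\[d_\TBR(T_r,T'_r)=k=d_\TBR(T,T')-j.\]

It remains to bound $|X_r|=|X|+2t$. If $|X|=1$, then $|X_r|=1$. Otherwise Lemma~\ref{l:overlay} gives an overlay with $\varepsilon(N)=k-1-t$. Take any admissible set $Z$, and consider a side with at least four taxa. By Observation~\ref{o:read}:
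\begin{itemize}
\item it has a coloured edge, as Reduction C does not apply;
\item so every run borders a coloured edge, and has at most two taxa, as Reduction D does not apply;
\item a run between two coloured edges has exactly one taxon, as Reduction B does not apply.
\end{itemize}
The side therefore has type $2|2$, $2|1|1$ or $2|1|2$. As Reduction E does not apply, Lemma~\ref{l:winwin} shows that it carries exactly four taxa and is not crowded. Now Lemma~\ref{l:count} gives
\[|X_r|\le 9(k-1-t)+4|Z|+2t.\]

If $t=0$ and $k\ge2$, then $Z=\emptyset$ is admissible by Observation~\ref{o:empty}, and $|X_r|\le 9k-9$. Otherwise, let $Z$ consist of an arbitrary taxon together with one taxon from each of the $t$ components of $H$ and $H'$ that do not contain it. This set is admissible and $|Z|\le t+1$, so $|X_r|\le 9k-5-3t$. This is at most $9k-8$ if $t\ge1$, and at most $4$ if $k\le1$. \qed

\bigskip\noindent\emph{Proof of Theorem~\ref{t:ten}.}
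We assume only that no rule of Section~\ref{s:ten} applies when `eligible' is replaced by `certified'. By Corollary~\ref{c:eligible}, this follows from the hypothesis. As Reduction 1 does not apply, Lemma~\ref{l:overlay} gives an overlay $N$ of $T,T'$ with $\varepsilon(N)=k-1$. By Observation~\ref{o:empty} we can take $Z=\emptyset$.

We classify the sides with at least four taxa as in \cite{KL20,KLM}, using Observation~\ref{o:read}. Every run has at most three taxa (Reduction 2), so such a side has a coloured edge. If it has just one, then types $3|2$ and $3|3$ are excluded (Reduction 7), which leaves $1|3$ and $2|2$. If it has two, then the middle run has one taxon (Reductions 1 and 3), the outer runs have at most two (Reduction 4), and type $2|1|2$ is excluded (Reduction 5). This leaves $2|1|1$. In each case the side carries exactly four taxa, and they form a quadruple of the same type.

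By Lemma~\ref{l:winwin}, a crowded side of type $2|1|1$ would trigger Reduction 10. Suppose that two sides are crowded. If both have type $1|3$, then Reduction 8 applies. If their types are $2|2$ and $1|3$, then Reduction 9 applies, by Lemma~\ref{l:winwin}. So both have type $2|2$, and both quadruples are certified. Apply Operation P to the first, $ab|cd$. Moving the colour from $p_bp_c$ to $p_ap_b$ makes $N$ an overlay of the two new trees. The second side is still crowded and of type $2|2$, so its quadruple is still certified, and again Reduction 9 applies.

Hence at most one side is crowded, and Lemma~\ref{l:count} gives $|X|\le 9(k-1)+1=9k-8$. \qed

\section{Conclusion and future work}

The bound $9k-8$ follows from one exchange argument and one inequality at each node, once edges may be deleted. For Reductions 1--10 it cannot be improved by more than one, since \cite{KLM} constructs irreducible pairs with $9k-9$ taxa for every $k\ge3$. In those examples every side carries three taxa, so a smaller leading constant requires a rule that acts at nodes of load nine. Lemma~\ref{l:join} may help in finding one: such a rule has only to identify a safe edge, and need not remove a taxon or keep the trees connected. It would also be interesting to know whether the detour through forests helps for rooted trees.

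\end{document}
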